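# F-rational varieties with no pseudo-rational hyperplane section, and failure of ascent in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every imperfect field we construct a two-dimensional $F$-rational local ring and determine exactly which of its flat local extensions with Cohen–Macaulay closed fiber are $F$-injective. One such extension has all fibers regular, yet is a normal surface singularity whose geometric genus can be made arbitrarily large. For every prime $p$ and every $n\ge3$, we also construct an $n$-dimensional projective $F$-rational variety of characteristic $p$ on which no ample effective divisor is $F$-injective or pseudo-rational. The dimensions two and three are the least possible.

## 1. Introduction

All rings are noetherian.

### Previous results

In characteristic zero, rational singularities ascend along flat local maps with regular closed fiber [El] and pass to general hyperplane sections. The two properties are linked by [CGM].

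In characteristic $p$, $F$-rationality of excellent rings ascends when the closed fiber is *geometrically* regular [AE]. Likewise, $F$-injectivity ascends when the closed fiber is Cohen–Macaulay and geometrically $F$-injective [En, DM]. Bertini theorems hold for strongly $F$-regular and for $F$-pure singularities [SZ], for singularities that are both $F$-rational and $F$-pure [DPS2], and for canonical threefolds [ST].

The strongest negative results I know are the following.

* Quinlan-Gallego, Simpson and Singh [QSS] found, for every $p$, a flat local map $R\to S$ whose closed fiber is a field, with $R$ $F$-rational and $S$ not $F$-injective. Their rings have dimension $p$ over $\mathbb F_p(t_1,\dots,t_p)$, in which case $S$ is not reduced, or dimension $p+1$ over $\mathbb F_p(t)$.
* De Stefani, Polstra and Simpson [DPS1] found, for every $p$, a two-dimensional geometrically normal $F$-injective ring that is not geometrically $F$-injective. These rings are not $F$-rational.
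* Polstra and Simpson [PS] disproved Bertini's theorem for $F$-rationality. They construct nine-dimensional affine and projective $F$-rational varieties over $\overline{\mathbb F}_2$, with particular embeddings for which a general hyperplane section is not $F$-injective.

### Results

For an excellent normal two-dimensional local ring $S$, let $p_g(S)$ be the length of $H^1(W,\mathcal O_W)$, where $W\to\operatorname{Spec}S$ is a resolution.

**Theorem A.** *Let $K$ be a field of characteristic $p>0$, let $t\in K\setminus K^p$, and let $\gamma\ge1$ be an integer. There is a two-dimensional $F$-rational local domain $(R,\mathfrak m)$, essentially of finite type over $K$ and with residue field $K$, with the following properties.*

1. *Let $R\to S$ be any flat local map whose closed fiber $B=S/\mathfrak mS$ is Cohen–Macaulay. Then $S$ is $F$-injective if and only if $B[u]/(u^p-t)$ is $F$-injective.*
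2. *Let $R\to S$ be any flat local map, with $S$ excellent, whose closed fiber is a field $L$. Then*
$$S\text{ is }F\text{-rational}\iff S\text{ is }F\text{-injective}\iff S\text{ is pseudo-rational}\iff t\notin L^p .$$
3. *There is a flat local map $R\to S$, essentially of finite type, whose closed fiber is a field and whose other fibers are all geometrically regular, such that $S$ is normal of dimension two, $S$ is not $F$-injective, and $p_g(S)\ge\gamma$.*

**Theorem B.** *Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\ge3$ and $\gamma\ge1$ be integers. There is an $n$-dimensional projective $F$-rational variety $V$ over $k$, containing a curve $C\cong\mathbb P^1$, with the following properties.*

1. *For every closed point $P\in C$ and every nonzero $f$ in the maximal ideal of $\mathcal O_{V,P}$, the ring $\mathcal O_{V,P}/(f)$ is neither $F$-injective nor pseudo-rational.*
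2. *No ample effective Cartier divisor on $V$ is $F$-injective or pseudo-rational. This includes every hyperplane section in every projective embedding.*
3. *If $n=3$, then in every projective embedding a general hyperplane section is a normal surface with a singular point of geometric genus at least $\gamma$.*

Theorem A strengthens the main theorem of [QSS]. It reaches dimension two over every imperfect field, and it gives an exact criterion for ascent from $R$. It also shows that even pseudo-rationality can be lost when *all* fibers are regular.

Theorem B strengthens [PS] from $p=2$ to all $p$, from dimension nine to all $n\ge3$, and from a chosen embedding to every hyperplane in every embedding. It also disproves Bertini's theorem for pseudo-rational singularities, which to my knowledge is new.

Both dimension bounds are optimal. An $F$-rational ring of dimension at most one is regular, and regularity ascends along flat local maps with regular closed fiber. An $F$-rational surface has finitely many singular points, so its general hyperplane section is smooth.

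### Method

All the examples come from invariant subrings of the hypersurface
$$z^m=x^{pm}-t\,y^{pm}.$$
The idea of passing to a graded summand of a hypersurface and using the independence of $1,t,\dots,t^{p-1}$ over $K^p$ is from [QSS]. Spreading such a ring out over the parameter space is the starting point of [PS].

Two features of the present rings give the stronger results. First, the relevant local cohomology classes *and their Frobenius images* lie in the socle. This makes the failure independent of the extension or hypersurface chosen. Second, the same classes violate the Briançon–Skoda theorem, which rules out pseudo-rationality.

## 2. Tools

We use the following standard facts. In (F1)–(F3) the characteristic is $p$.

**(F1)** An excellent Cohen–Macaulay local domain is $F$-rational if and only if the tight closure $0^*$ of zero in its top local cohomology module vanishes. The submodule $0^*$ is stable under the Frobenius action $F$ and is killed by test elements. Excellent $F$-rational local rings are $F$-injective and pseudo-rational [Sm].

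**(F2)** An $F$-finite direct summand of an $F$-finite regular domain is strongly $F$-regular, hence $F$-rational [HH1, Theorem 3.1]. A nonzero element $c$ of a local domain $O$ has a power that is a test element in each of the following cases:

* $O$ is $F$-finite and $O_c$ is strongly $F$-regular [HH1, Theorem 3.4];
* $O$ is excellent and $O_c$ is regular [HH2, Theorem 6.1].

**(F3)** $F$-rationality ascends along flat local maps of excellent rings with geometrically regular closed fiber ([AE, Theorem 4.3]; see [QSS, §1]).

**(F4)** If $S$ is a pseudo-rational local ring of dimension $d\ge1$ and $J$ is generated by a system of parameters, then the integral closure $\overline{J^d}$ is contained in $J$ [LT, Theorem 2.1].

For a local ring $S$ of dimension $d\ge 1$, put
$$\delta(S)=\sup_J\ \operatorname{length}\big((\overline{J^d}+J)/J\big),$$
where $J$ runs over the ideals generated by systems of parameters. By (F4), if $\delta(S)>0$ then $S$ is not pseudo-rational.

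**Lemma 2.1.** *If $S$ is an excellent normal local ring of dimension two, then $p_g(S)\ge\delta(S)$.*

*Proof.* This is a standard Koszul argument. Given $J$, choose a resolution $W$ on which $\mathcal L=J\mathcal O_W$ is invertible. The two generators of $J$ give an exact sequence
$$0\to\mathcal O_W\to\mathcal L^{\oplus2}\to\mathcal L^2\to0.$$
Since $H^0(W,\mathcal L^i)=\overline{J^i}$, the module $\overline{J^2}/J\overline J$ embeds in $H^1(W,\mathcal O_W)$. It also surjects onto $(\overline{J^2}+J)/J$. ∎

The next lemma lets us treat all hypersurfaces through a point at once.

**Lemma 2.2.** *Let $(O,\mathfrak M)$ be a Cohen–Macaulay local ring of dimension $n\ge2$ with infinite residue field, and let $I$ be generated by a system of parameters. Suppose that $\rho_1,\dots,\rho_\gamma\in O$ give linearly independent elements of the socle of $O/I$, and that*
$$\mathfrak M\rho_c\subseteq I\cdot\overline{I^{n-1}}\qquad(1\le c\le\gamma).$$
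*Then $\delta(O/fO)\ge\gamma$ for every nonzerodivisor $f\in\mathfrak M$.*

*Proof.* Put $O'=O/fO$. A minimal reduction of $IO'$ is generated by $n-1$ elements that are linearly independent in $IO'/\mathfrak MIO'$ [HS, §8.3]. Lift them to elements of $I$, and let $J$ be the ideal the lifts generate. Then $I=J+(g)$ for some $g$. The ring $O/J$ is Cohen–Macaulay of dimension one. Both $f$ and $g$ are parameters on it, hence nonzerodivisors.

By hypothesis,
$$f\rho_c\equiv g\sigma_c\pmod J\qquad\text{for some }\sigma_c\in\overline{I^{n-1}}.$$
Since $JO'$ is a reduction of $IO'$, the image of $\sigma_c$ in $O'$ lies in $\overline{(JO')^{n-1}}$.

Suppose that $\sum a_c\sigma_c\equiv fb\pmod J$, with $a_c,b\in O$. Multiplying by $g$ and cancelling $f$ gives $\sum a_c\rho_c\equiv gb\pmod J$. Thus $\sum a_c\rho_c\in I$, and so every $a_c$ lies in $\mathfrak M$. The $\sigma_c$ therefore minimally generate a submodule of $O'/JO'$, and this submodule has length at least $\gamma$. ∎

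The last lemma is a variant of the Fedder–Watanabe criterion [FW].

**Lemma 2.3.** *Let $T$ be an $\mathbb N$-graded domain of characteristic $p$, finitely generated over $T_0$, where $T_0$ is a field or a polynomial ring $k[t]$ over a field. Let $\tau$ generate a maximal ideal of $T_0$ (so $\tau=0$ if $T_0$ is a field), and put $\mathfrak M=T_++(\tau)$. Assume that:*

* *$T_{\mathfrak M}$ is Cohen–Macaulay and $F$-injective;*
* *$\mathcal H=H^{\dim T}_{\mathfrak M}(T)$ is concentrated in negative degrees;*
* *$T_+$ is the radical of an ideal generated by test elements of $T_{\mathfrak M}$.*

*Then $T_{\mathfrak M}$ is $F$-rational.*

*Proof.* For some $l$, the module $0^*$ lies in the graded submodule $\mathcal N=(0:_{\mathcal H}T_+^l)$. Each element of $\mathcal N$ is killed by a power of $\tau$. Hence $\mathcal N$ and $(0:_{\mathcal N}\tau)$ are nonzero in the same degrees. The latter module has finite length, because $\mathcal H$ is artinian. So $\mathcal N$ lives in finitely many degrees.

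If $0\ne\theta\in0^*$, then for every $e$ the element $F^e(\theta)\in\mathcal N$ is nonzero and has all its components in degrees $\le-p^e$. This is impossible, so $0^*=0$. ∎

## 3. The rings

Fix $p$ and $\gamma$. Choose an integer $m>\max(p,4\gamma)$ prime to $p$, and put $N=pm$. Then
$$m(p-1)-2pc\ge0\qquad(1\le c\le\gamma).\tag{3.1}$$
Fix a sign $\varepsilon=\pm1$. Both signs are needed only for the gluing in §6. Let $\Lambda$ be either a field $K$ with an element $t\notin K^p$, or the polynomial ring $k[t]$ with $k$ algebraically closed. Put
$$A=\Lambda[x,y,z]/(z^m-x^N+ty^N).$$

In both cases $\Lambda$ has a derivation sending $t$ to $1$. This derivation and $\partial/\partial z$ send the defining equation to $y^N$ and $mz^{m-1}$ respectively. Hence $A$ is regular outside $V(x,y,z)$. In particular, **$A_x$ and $A_y$ are regular**. By Serre's criterion $A$ is normal.

Grade $A$ by
$$\deg x=\deg y=1/p,\qquad \deg z=1,\qquad\deg\Lambda=0.$$
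Since $A_0=\Lambda$ is a domain, $\operatorname{Spec}A$ is connected. So $A$ is a normal domain.

Assign to a Laurent monomial $x^ay^bz^c$ the *character*
$$(a+b,\ a-\varepsilon c)\in\mathbb Z/N\times\mathbb Z/m,$$
and call the monomial *invariant* if its character is zero. The defining equation is a combination of invariant monomials, so characters give a second grading of $A$.

**Let $R$ be the character-zero part of $A$.** It is a direct summand of $A$, hence a normal domain. It contains
$$X=x^N,\qquad Y=y^N,\qquad Z=z^m=X-tY,$$
all of degree $m$. It is free over $\Lambda[X,Y]=\Lambda[Y,Z]$ on the invariant monomials with $0\le a,b<N$ and $0\le c<m$.

The invariant monomials with $a,b\ge0$ and $0\le c<m$ form a $\Lambda$-basis of $R$. Each of them other than $1$ has $a+b\ge N$. Thus $R$ is $\mathbb N$-graded, and
$$R_0=\Lambda,\qquad R_j=0\ \ (0<j<m),\qquad R_+\subseteq(x,y)^NA.\tag{3.2}$$

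Let $H=H^2_{R_+}(R)$, the character-zero part of $H^2_{(x,y)}(A)$. The Čech complex on $x,y$ shows that $H$ has the $\Lambda$-basis
$$\mathcal B=\left\{\left[\frac{z^c}{x^ay^b}\right]:\ a,b\ge1,\ \ 0\le c<m,\ \ N\mid a+b,\ \ m\mid a+\varepsilon c\right\}.$$
Each of these classes has degree $c-(a+b)/p\le c-m<0$. Together with (3.2), this gives
$$H_{\ge0}=0,\qquad R_+H_{-j}=0\quad(1\le j\le m).\tag{3.3}$$

**Lemma 3.1.** *For each $\beta\in\mathcal B$, the class $F(\beta)$ is a nonzero $\mathbb F_p$-linear combination of elements $t^i\beta'$ with $0\le i<p$ and $\beta'\in\mathcal B$. No pair $(i,\beta')$ occurs for two different $\beta$.*

*Proof.* Let $\beta=[z^c/x^ay^b]$. Write $pc=mr+c'$ with $0\le c'<m$, so that $0\le r\le p-1$. Then
$$F(\beta)=\sum_{i=0}^r\binom ri(-t)^i\left[\frac{z^{c'}}{x^{p(a-m(r-i))}\,y^{p(b-mi)}}\right].$$
The binomial coefficients are nonzero modulo $p$. The $i$-th class lies in $\mathcal B$ if $a>m(r-i)$ and $b>mi$, and is zero otherwise.

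If $c=0$, then $r=0$ and the only term is nonzero. If $c\ne0$, then $m$ divides neither $a$ nor $b$, so
$$\lfloor a/m\rfloor+\lfloor b/m\rfloor=\frac{a+b}m-1\ge p-1\ge r.$$
Hence some $i\in[0,r]$ satisfies $i\le\lfloor b/m\rfloor$ and $r-i\le\lfloor a/m\rfloor$. That term is nonzero.

Finally, $c'$ determines $c$ and $r$, because $p$ is invertible modulo $m$. Then $i$ and the exponents of $x$ and $y$ determine $a$ and $b$. ∎

We can also compute $H$ from the Čech complex on $y,z$. Since $A$ is free over $\Lambda[y,z]$ on $1,x,\dots,x^{N-1}$, the invariant classes $[x^a/y^bz^c]$ with $0\le a<N$ and $b,c\ge1$ form a second $\Lambda$-basis of $H$.

For $1\le c<m$, define $e_c\in\{1,\dots,m-1\}$ by $e_c\equiv-\varepsilon c\pmod m$. The second basis contains the classes
$$\eta_{c,i}=\left[\frac{x^{e_c+mi}}{y^{e_c+mi}\,z^c}\right]\in H_{-c}\quad(0\le i<p),\qquad \mu=\left[\frac{x^{pe_1}}{y^{pe_1}\,z^p}\right]\in H_{-p}.$$
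By (3.3), **all of these classes are killed by $R_+$**. Since $m>p$, we have
$$F(\eta_{1,i})=\left[\frac{x^{pe_1}(z^m+tY)^i}{y^{pe_1}\,Y^i\,z^p}\right]=t^i\mu.\tag{3.4}$$

We will also use the characteristic $p$ identity
$$(a-b)^{p-1}=\sum_{i=0}^{p-1}a^ib^{p-1-i}.\tag{3.5}$$

## 4. Proof of Theorem A

Take $\Lambda=K$ and $\mathfrak m=R_+$. The local ring of the theorem is $R_{\mathfrak m}$. It is normal of dimension two, so it is Cohen–Macaulay with regular punctured spectrum.

### Part (1)

Let $\mathfrak n$ be the maximal ideal of $S$ and let $d=\dim B$. The ring $S$ is Cohen–Macaulay of dimension $d+2$. Lift a system of parameters of $B$ to $w_1,\dots,w_d\in S$. Put $M=H^d_{(w_1,\dots,w_d)}(S)$, with $M=S$ if $d=0$.

Each $S/(w_1^l,\dots,w_d^l)$ is flat over $R$ [Mat, Corollary to Theorem 22.5], so their direct limit $M$ is flat over $R$. From the Čech complexes,
$$\overline M:=M/\mathfrak mM=H^d_{\mathfrak n}(B),\qquad H^{d+2}_{\mathfrak n}(S)=H\otimes_RM,$$
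and $F(\beta\otimes a)=F(\beta)\otimes F(a)$. By flatness, the modules $H_{\ge j}\otimes_RM$ form an exhaustive filtration of $H\otimes_RM$, with quotients $H_j\otimes_K\overline M$.

The ring $B[u]/(u^p-t)$ is local and Cohen–Macaulay, with top local cohomology $\bigoplus_{i<p}u^i\overline M$. It is therefore $F$-injective exactly when, for all $a_0,\dots,a_{p-1}\in\overline M$,
$$\sum_{i=0}^{p-1}t^iF(a_i)=0\quad\Longrightarrow\quad a_0=\dots=a_{p-1}=0.\tag{$*$}$$

Suppose $(*)$ fails for $a_0,\dots,a_{p-1}$. Then $\sum\eta_{1,i}\otimes a_i$ is a nonzero element of $H_{-1}\otimes_K\overline M\subseteq H\otimes_RM$. By (3.4) and the equality $\mathfrak m\mu=0$, its Frobenius image is
$$\mu\otimes\sum t^iF(a_i)=0.$$
So $S$ is not $F$-injective.

Suppose $(*)$ holds, and let $0\ne\theta\in H\otimes_RM$. Take $j$ maximal with $\theta\in H_{\ge j}\otimes_RM$. Write the image of $\theta$ in $H_j\otimes_K\overline M$ as $\sum\beta\otimes a_\beta$, where $\beta$ runs over the elements of $\mathcal B$ of degree $j$. Then $F(\theta)$ lies in $H_{\ge pj}\otimes_RM$, and its image in $H_{pj}\otimes_K\overline M$ is $\sum F(\beta)\otimes F(a_\beta)$.

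Choose $\beta$ with $a_\beta\ne0$, and choose $\beta'\in\mathcal B$ occurring in $F(\beta)$. By Lemma 3.1, the coefficient of $\beta'$ in this image has the form $\sum_{i<p}t^iF(a'_i)$, where one of the $a_i'$ is a nonzero $\mathbb F_p$-multiple of $a_\beta$. This coefficient is nonzero by $(*)$. Hence $F(\theta)\neq0$, and (1) is proved.

### The ring $R_{\mathfrak m}$ is $F$-rational

Since $K[u]/(u^p-t)$ is a field, part (1) with $S=R_{\mathfrak m}$ shows that $R_{\mathfrak m}$ is $F$-injective. By (F2), $X$ and $Y$ have powers that are test elements. Now apply (3.3) and Lemma 2.3.

### Part (2)

Suppose first that $t\notin L^p$. Then $L$ is separable over $\mathbb F_p(t)$, hence geometrically regular over it. Let $R'$ be the local ring constructed in the same way over $\mathbb F_p(t)$. The composite $R'\to R_{\mathfrak m}\to S$ is flat and local, with closed fiber $L$. By (F3), $S$ is $F$-rational. By (F1), it is also $F$-injective and pseudo-rational.

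Suppose now that $t\in L^p$. Then $L[u]/(u^p-t)$ is not reduced, so $S$ is not $F$-injective by (1), and hence not $F$-rational. By (F4), it remains to prove that
$$\delta(S)\ge\gamma.\tag{4.1}$$

Choose $u\in S$ with $t-u^p\in\mathfrak mS$. The ring $A_S=A\otimes_RS$ is a finite extension of $S$. In it, put $\xi=x^m-uy^m$. Then
$$\xi^p=Z+(t-u^p)Y.\tag{4.2}$$
Let $J=(Y^2,Z)S$, an ideal generated by a system of parameters. For $1\le c\le\gamma$, put
$$\rho_c=x^{e_c}\,\xi^{p-1}\,y^{2N-e_c-m(p-1)}\,z^{m-c}.$$
Expanding $\xi^{p-1}$ by (3.5) shows that $\rho_c\in S$ and that
$$\left[\frac{\rho_c}{Y^2Z}\right]=\sum_{i=0}^{p-1}u^{p-1-i}\eta_{c,i}\quad\text{in }H^2_{\mathfrak n}(S)=H\otimes_RS.$$
By flatness, the socle of $H\otimes_RS$ is $(0:_H\mathfrak m)\otimes_KL$, so the $\eta_{c,i}$ are linearly independent in it over $L$. The map $S/J\to H^2_{\mathfrak n}(S)$, $\rho\mapsto[\rho/Y^2Z]$, is injective. Therefore $\rho_1,\dots,\rho_\gamma$ are linearly independent in the socle of $S/J$.

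We claim that $\rho_c\in\overline{J^2}$. This may be checked in the finite extension $A_S$, using the valuative criterion [HS, Proposition 1.6.1 and Theorem 6.8.3]. Let $\nu$ be the order function given by a homomorphism from $A_S$ to a discrete valuation ring. Let $\lambda\ge0$ be any real number with $\nu(J)\ge2N\lambda$. Then
$$\nu(y)\ge\lambda,\qquad\nu(z)\ge2p\lambda.$$
From $x^N=Z+tY$ we get $\nu(x)\ge\lambda$. So $\nu(\mathfrak m)\ge N\lambda$ by (3.2), and then $\nu(\xi)\ge2m\lambda$ by (4.2). Using (3.1),
$$\nu(\rho_c)\ge\big(4N+m(p-1)-2pc\big)\lambda\ge4N\lambda.$$
Thus $\nu(\rho_c)\ge2\nu(J)$. This proves the claim, and with it (4.1) and part (2).

### Part (3)

Put
$$S_0=R[a_1,a_2,u]/(u^p-t-a_1X-a_2Y).$$
This ring is free over $R[a_1,a_2]$, so it is flat over $R$. After inverting $X$ or $Y$ we can solve for $a_1$ or $a_2$. Hence $R\to S_0$ is smooth over $\operatorname{Spec}R\setminus\{\mathfrak m\}$. The fiber over $\mathfrak m$ is the domain $K(t^{1/p})[a_1,a_2]$.

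Let $S$ be the localization of $S_0$ at the prime ideal $\mathfrak mS_0$. The closed fiber of $R_{\mathfrak m}\to S$ is the field $K(t^{1/p})(a_1,a_2)$, and the other fibers are geometrically regular. The ring $S$ is Cohen–Macaulay of dimension two with regular punctured spectrum, so it is normal. It is not $F$-injective by (2). Finally, $p_g(S)\ge\gamma$ by (4.1) and Lemma 2.1. ∎

## 5. The local form of Theorem B

Now take $\Lambda=k[t]$ and write $n=s+3$. Let $k[v]=k[v_0,\dots,v_s]$, and form the Segre product
$$T=\bigoplus_{j\ge0}R_j\otimes_kk[v]_{(s+1)j}.$$
For $n=3$ this is just $R$.

The ring $T$ is the degree-zero part of $A[v]$ for a grading by an abelian group. So it is a finitely generated $k$-algebra and a direct summand of $A[v]$, hence a normal domain. We have $\operatorname{Proj}T=\operatorname{Proj}R\times_k\mathbb P^s$, so $\dim T=n$. Also $T_0=k[t]$, and $T_j=0$ for $0<j<m$.

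Let $\mathcal G$ be the set of elements $X\otimes v_i^{m(s+1)}$ and $Y\otimes v_i^{m(s+1)}$, for $0\le i\le s$. It generates $T_+$ up to radical. Since $A_x$ and $A_y$ are regular,
$$T_g\text{ is a direct summand of the regular ring }A[v]_g\quad\text{for every }g\in\mathcal G.\tag{5.1}$$

Every closed point of $V(T_+)\cong\mathbb A^1$ has the form
$$\mathfrak M=T_++(\tau),\qquad \tau=t-u^p,\qquad u\in k.$$
Fix such a point.

**Proposition 5.1.** *The ring $O=T_{\mathfrak M}$ is $F$-rational. For every nonzero $f\in\mathfrak MO$, the ring $O/fO$ is not $F$-injective and satisfies $\delta(O/fO)\ge\gamma$.*

*Proof.*

**Step 1. Local cohomology.** This is the Künneth computation of [GW, Theorem 4.1.5]. We repeat it because $T_0$ is not a field.

For $j<0$ put $E_j=H^s(\mathbb P^s,\mathcal O((s+1)j))$. It has as a basis the Laurent monomials in $v_0,\dots,v_s$ of degree $(s+1)j$ with all exponents negative. Frobenius raises these monomials to the $p$-th power.

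Let $U=\operatorname{Spec}T\setminus V(T_+)$. The morphism $U\to\operatorname{Proj}R\times\mathbb P^s$ is affine, and it pushes $\mathcal O_U$ forward to $\bigoplus_{j\in\mathbb Z}\mathcal O(j)\boxtimes\mathcal O((s+1)j)$. So the degree $j$ part of $H^\bullet(U,\mathcal O_U)$ is computed by the tensor product over $k$ of the complex
$$(R_Y\oplus R_Z\to R_{YZ})_j$$
with the standard Čech complex of $\mathcal O_{\mathbb P^s}((s+1)j)$.

For $j\ge0$, both complexes have cohomology only in position $0$, by (3.3). For $j<0$, their only cohomology groups are $H_j$ in position $1$ and $E_j$ in position $s$. Consequently $H^i_{T_+}(T)=0$ for $i\ne s+2$, and
$$H':=H^{s+2}_{T_+}(T)=\bigoplus_{j<0}H_j\otimes_kE_j,$$
with Frobenius acting on both factors.

The module $H'$ is free over $k[t]$. It follows that $O$ is Cohen–Macaulay and that
$$\mathcal H:=H^n_{\mathfrak M}(T)=H'[1/\tau]/H',\qquad F[h/\tau^l]=[F(h)/\tau^{pl}].$$
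In particular, $\mathcal H$ is concentrated in negative degrees.

**Step 2. $F$-rationality.** The products of elements of $\mathcal B$ of degree $j$ with monomials of $E_j$, for $j<0$, form a $k[t]$-basis $\mathcal B'$ of $H'$. Frobenius sends distinct monomials of $E_j$ to distinct monomials of $E_{pj}$. So Lemma 3.1 also holds for $\mathcal B'$.

Let $h=\sum_{\beta\in\mathcal B'}f_\beta\beta$ with $f_\beta\in k[t]$, and suppose that $F(h)\in\tau^{pl}H'$. The elements $t^i\beta'$, with $0\le i<p$ and $\beta'\in\mathcal B'$, form a basis of $H'$ over $k[t^p]$. Moreover, $\tau^{pl}\in k[t^p]$.

By Lemma 3.1, each $f_\beta^p$ is, up to a factor in $\mathbb F_p^\times$, a coordinate of $F(h)$ in this basis. Hence $\tau^{pl}\mid f_\beta^p$ for all $\beta$, and so $h\in\tau^lH'$. Thus $F$ is injective on $\mathcal H$.

By (5.1) and (F2), every $g\in\mathcal G$ has a power that is a test element of $O$. Lemma 2.3 now shows that $O$ is $F$-rational.

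**Step 3. No hypersurface is $F$-injective.** Put $\xi=x^m-uy^m\in A$ and $\mathbf v=v_0\cdots v_s$. For $1\le c\le\gamma$, define $\theta_c\in\mathcal H$ by
$$\theta_c=\left[\frac{x^{e_c}\,\xi^{p-1}}{\tau\,y^{e_c+m(p-1)}\,z^c}\otimes\mathbf v^{-c}\right]=\left[\frac1\tau\sum_{i=0}^{p-1}u^{p-1-i}\,\eta_{c,i}\otimes\mathbf v^{-c}\right].\tag{5.2}$$
The class $\theta_c$ is nonzero, because the basis element $\eta_{c,p-1}$ appears with coefficient $1$. It has degree $-c$. It is killed by $\tau$, and by $T_+$ for degree reasons. So $\theta_1,\dots,\theta_\gamma$ are linearly independent elements of the socle of $\mathcal H$.

By (3.4) and (3.5),
$$F(\theta_1)=\left[\frac{(t-u^p)^{p-1}}{\tau^p}\,\mu\otimes\mathbf v^{-p}\right]=\left[\frac1\tau\,\mu\otimes\mathbf v^{-p}\right].$$
This class is killed by $\tau$ and has degree $-p>-m$. So it too lies in the socle.

The exact sequence $0\to O\xrightarrow{f}O\to O/fO\to0$ identifies $H^{n-1}_{\mathfrak M}(O/fO)$ with $(0:_{\mathcal H}f)$. Under this identification, the Frobenius action becomes $f^{p-1}F$. We have $f\theta_1=0$ and $f^{p-1}F(\theta_1)=0$. Hence $O/fO$ is not $F$-injective.

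**Step 4. A weight filtration.** The elements $x^a\xi^i$, with $0\le a<m$ and $0\le i<p$, are monic in $x$ of degrees $0,1,\dots,N-1$. So they form a basis of $A$ over $k[\tau,y,z]$. Thus $A$ has a $k$-basis of *standard monomials*
$$\tau^lx^a\xi^iy^bz^c\qquad(0\le a<m,\ \ 0\le i<p,\ \ l,b,c\ge0).$$
They are homogeneous for both degree and character. Give them weights according to
$$\operatorname{wt}x=\operatorname{wt}y=1,\qquad\operatorname{wt}\xi=2m,\qquad\operatorname{wt}z=2p,\qquad\operatorname{wt}\tau=N.$$

This makes $A$ a graded *module* over the weighted polynomial ring $k[\tau,y,z]$. It is not a ring grading of $A$. However, a product of standard monomials is brought to standard form by the substitutions
$$x^m=uy^m+\xi,\qquad\xi^p=z^m+\tau y^N,$$
and neither substitution lowers the weight.

Give the $v_i$ weight zero. Then $T$ has a basis consisting of products of invariant standard monomials with monomials in $v$. Let $W_w\subseteq T$ be the span of the basis elements of weight at least $w$. We have
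$$W_wW_{w'}\subseteq W_{w+w'},\qquad\mathfrak M\subseteq W_N.\tag{5.3}$$
The first inclusion was just explained. For the second, an invariant standard monomial other than $1$ satisfies $l\ge1$, or $a+mi+b\ge N$, or $c\ge m$. In each case its weight is at least $N$.

Consider the subring
$$Q=\bigoplus_{j\ge0}k[\tau,Y,Z]_j\otimes_kk[v]_{(s+1)j}\subseteq T,$$
where the subscripts refer to degree. It is a finitely generated $k$-algebra. Weight is a ring grading on $Q$, with weight-zero part $k$, and $T$ is a weight-graded $Q$-module.

The ring $T$ is finite over $Q$. Indeed, a homogeneous integral equation for $r\in R_j$ over $k[\tau,Y,Z]$ gives one for $r\otimes b$ over $Q$, for any $b\in k[v]_{(s+1)j}$.

The elements of positive weight in $Q$ generate an $\mathfrak M$-primary ideal of $T$. Hence $\mathcal H$ is the top local cohomology of the weight-graded $Q$-module $T$, and it inherits a weight grading. Step 1 computed $\mathcal H$ by inverting weight-homogeneous elements of $Q$, so weights can be read off from (5.2). By (3.1),
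$$\operatorname{wt}\theta_c=-N+m(p-1)-2pc\ \ge\ -N.\tag{5.4}$$

**Step 5. The bound on $\delta$.** Choose a weight-homogeneous system of parameters $g_1,\dots,g_n$ of $Q$. After taking powers, we may assume that they all have the same weight $\kappa$. Put $I=(g_1,\dots,g_n)T$. Since $T$ is a graded $Q$-module,
$$I\cap W_w\subseteq I\,W_{w-\kappa}.\tag{5.5}$$

We also have
$$W_{j\kappa}\subseteq\overline{I^j}\qquad(j\ge1).\tag{5.6}$$
To see this, choose $D$ such that $T$ is generated as a $k[g_1,\dots,g_n]$-module by homogeneous elements of weight at most $D\kappa$. Then $W_{l\kappa}\subseteq I^{l-D}$ for $l\ge D$. For $a\in W_{j\kappa}$, it follows from (5.3) that $g_1^Da^l\in(I^j)^l$ for all large $l$. Since $T$ is a domain, this gives $a\in\overline{I^j}$.

Since $O$ is Cohen–Macaulay, the map $\rho\mapsto[\rho/g_1\cdots g_n]$ identifies $T/I=O/IO$ with $(0:_{\mathcal H}I)$. It lowers weights by $n\kappa$. By (5.4), the classes $\theta_c$ are therefore the images of elements
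$$\rho_c\in W_{n\kappa-N}\qquad(1\le c\le\gamma),$$
and these are linearly independent in the socle of $T/I$. Now (5.3), (5.5) and (5.6) give
$$\mathfrak M\rho_c\ \subseteq\ I\cap W_{n\kappa}\ \subseteq\ I\,W_{(n-1)\kappa}\ \subseteq\ I\cdot\overline{I^{n-1}}.$$
Lemma 2.2 yields $\delta(O/fO)\ge\gamma$. ∎

## 6. Proof of Theorem B

**Construction.** Let $R^+$ be the ring of §3 over $k[t]$ with $\varepsilon=1$. Let $R^-$ be the ring of §3 over $k[t']$ with $\varepsilon=-1$, written in variables $x',y',z'$. Consider the assignment
$$t\mapsto1/t',\qquad x^ay^bz^c\mapsto(-t')^{(a+b)/N}\,x'^{\,b}\,y'^{\,a}\,z'^{\,c}$$
on invariant monomials.

When $N\mid a+b$, the congruences $a\equiv c$ and $b\equiv-c$ modulo $m$ are equivalent. So the assignment is an isomorphism between the character-zero parts of $k[t^{\pm1}][x,y,z]$ and $k[t'^{\pm1}][x',y',z']$. It preserves degrees, and it sends
$$z^m-x^N+ty^N\ \longmapsto\ z'^m-x'^N+t'y'^N.$$
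It therefore induces a graded isomorphism $R^+[1/t]\cong R^-[1/t']$. This in turn induces a graded isomorphism $T^+[1/t]\cong T^-[1/t']$ of the corresponding rings of §5.

Gluing gives a sheaf $\mathcal T$ of finitely generated graded algebras on $\mathbb P^1_k$, with $\mathcal T_0=\mathcal O_{\mathbb P^1}$. Let $h$ be a new variable of degree one, and put
$$V=\operatorname{Proj}_{\mathbb P^1}\mathcal T[h].$$
This is an integral projective variety of dimension $n$. Its open subset $D_+(h)$ is $\operatorname{Spec}T^+\cup\operatorname{Spec}T^-$. The ideal $\mathcal T_+$ defines a closed curve $C\cong\mathbb P^1$ in $V$, contained in $D_+(h)$.

**$V$ is $F$-rational.** At the closed points of $C$, this is Proposition 5.1. The complement of $C$ is covered by the affine charts
$$D_+(g)=\operatorname{Spec}\,(T^\pm_g[h])_0,$$
where $g$ runs over the set $\mathcal G$ for $T^+$ or $T^-$. By (5.1), the coordinate ring of each chart is a direct summand of the regular ring $A[v]_g[h]$. So it is strongly $F$-regular by (F2).

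**Conclusion.** Part (1) follows from Proposition 5.1 and (F4).

An ample effective Cartier divisor meets the complete curve $C$. So (2) follows from (1).

For (3), the variety $V$ is normal, so a general hyperplane section is normal by Seidenberg's theorem [Se]. It meets $C$. At each point of intersection, its geometric genus is at least $\gamma$ by Proposition 5.1 and Lemma 2.1. ∎
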